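\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{conditions}[theorem]{Conditions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Normal}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\bra}[1]{\langle #1\rangle}

\title{The Sharp Rate of Convergence of a Random Walk in Hilbert Space to Noisy Gradient Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The preconditioned Crank--Nicolson (pCN) algorithm is a Metropolis--Hastings chain for measures on a Hilbert space that have a density with respect to a Gaussian. Pillai, Stuart and Thi\'ery proved that, for a potential with bounded second derivative, the chain converges weakly to a noisy gradient flow as its step $\delta$ tends to zero. We determine the order of the error. The chain and the flow can be coupled so that their largest distance over all steps up to time $T$ is $O(\sqrt\delta)$ in every $L^q$, with no logarithmic factor and with constants independent of dimension. No coupling does better unless the potential is constant. For the interpolated paths the exact order is $\sqrt{\delta\log(1/\delta)}$. The hypotheses are weaker than those of the original theorem and include the double-well potential.

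We also prove the qualitative limit without any differentiability or growth assumption. If the potential is Lipschitz on bounded sets, then from any starting point the interpolated chain converges weakly if and only if the flow does not explode.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $C$ be a positive trace-class operator on a separable Hilbert space $\h$, and let $\Psi:\h\to\RR$. One way to explore the low values of the functional
\[
J(x)=\tfrac12\|C^{-1/2}x\|^2+\Psi(x)
\]
is to follow the noisy gradient flow
\begin{equation}\label{e.sde}
dz=-\big(z+C\nabla\Psi(z)\big)\,dt+\sqrt{2\tau}\,dW,\qquad z(0)=x_*.
\end{equation}
Here $\tau>0$ is a temperature and $W$ is a Brownian motion with covariance $C$. The pCN algorithm \cite{BRSV,CRSW} is a gradient-free alternative. From the state $x$ it proposes
\begin{equation}\label{e.prop}
y=(1-2\delta)^{1/2}x+\sqrt{2\tau\delta}\,\xi,\qquad \xi\sim\Normal(0,C),
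\end{equation}
and it accepts or rejects by comparing $\Psi(y)$ with $\Psi(x)$. Let $\{x^k\}$ be the resulting chain, and let $z^\delta$ be the piecewise linear path through the points $(t_k,x^k)$, where $t_k=k\delta$. Pillai, Stuart and Thi\'ery \cite{PST} proved that $z^\delta$ converges weakly to $z$ as $\delta\to0$, provided that $\Psi$ is nonnegative with globally bounded second derivative. Their theorem gives no rate. They expected the global assumptions to be removable, and their own numerical example does not satisfy them.

Our main result, Theorem \ref{thm:main}, is that for every nonconstant $\Psi$ in a larger class, every $x_*$ and every $q\in[1,\infty)$,
\begin{equation}\label{e.main}
\inf_{\text{couplings}}\ \Big(\EE\max_{t_k\le T}\|x^k-z(t_k)\|^q\Big)^{1/q}\ \asymp\ \sqrt\delta .
\end{equation}
For the uniform distance between $z^\delta$ and $z$ the order is $\sqrt{\delta\log(1/\delta)}$, and the logarithm comes only from interpolation. A second result, Theorem \ref{thm:lip}, establishes the weak limit for every $\Psi$ that is Lipschitz on bounded sets.

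Diffusion limits of Metropolis chains in fixed dimension go back to Gelfand and Mitter \cite{GM}. The standard random walk is treated in Hilbert space in \cite{MPS,KOS}, and weak smoothness assumptions are treated for product targets at stationarity in \cite{DLMR,ZBK}. These results are qualitative. The closest quantitative work known to us is that of Gao, Kirkpatrick, Marzuola, Mattingly and Newhall \cite{GKMMN}; see also \cite{GMMN} for correlated proposals. For a random walk Metropolis chain on a fixed finite spin system, they drive the chain and the diffusion with the same noise and obtain a root mean square error $O(\delta^{1/4})$. For Metropolis chains whose proposals use the gradient, see the pathwise bounds of \cite{BV} and the weak expansions of \cite{FS}. We know of no earlier rate for pCN.

The exponent $1/4$ has a simple explanation. About $\delta^{-1/2}$ proposals are rejected before time $T$. Under a common noise the diffusion receives these increments of size $\sqrt\delta$ and the chain does not, so the discrepancy is of size $\delta^{1/4}$. To reach \eqref{e.main} we build the Brownian motion differently. In the high modes we slightly lengthen the steps that follow a rejection, until the lost time is recovered. In the low modes we replace a rejected increment by a bounded random vector and subtract that vector from the other increments of a block. The rejection is then almost undetectable, and the block can be transported cheaply to a Gaussian one.

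Improving a pathwise rate by a coupling that is not adapted is an idea from strong approximation \cite{KMT}, used for Euler schemes in \cite{AJK,Davie}. Our transport step uses F\"ollmer's drift \cite{Follmer}, in the spirit of \cite{Lehec,EMZ}. The passage from the noise to the solution through the It\^o map, and the first order expansion of the acceptance probability, follow \cite{MPS,PST}.

Section \ref{sec:2} fixes notation and assumptions. Section \ref{sec:3} states the main theorem and derives the upper bounds from three lemmas. Section \ref{sec:4} proves these lemmas and the lower bounds. Section \ref{sec:5} treats Lipschitz potentials, section \ref{sec:6} gives examples, and section \ref{sec:7} concludes.

\section{Preliminaries}\label{sec:2}

This section collects the notation, a transport lemma for Gaussian measures, and the assumptions on $C$ and $\Psi$.

\subsection{Notation}

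The space $\h\neq\{0\}$ may have finite or infinite dimension. It has an orthonormal basis $\{\varphi_j\}$ with $C\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j>0$. For $h\in C^{1/2}\h$ we write $|h|_C=\|C^{-1/2}h\|$. Euclidean and $\ell^2$ norms are written $|\cdot|$. We use the following conventions.
\begin{itemize}
\item $\rho(x)=1+\|x\|$, \ $d(x)=-x-C\nabla\Psi(x)$, and $u_+=\max(u,0)$.
\item For a random vector, $\|X\|_{L^q}=(\EE\|X\|^q)^{1/q}$. For a path or a finite sequence, $\|\cdot\|_\infty$ is the supremum of the norms.
\item $A\lesssim B$ means $A\le cB$ with $c$ independent of $\delta$ and of the state and time variables. The step $\delta$ is always sufficiently small, and both $c$ and the threshold for $\delta$ may depend on $q$.
\item An event is \emph{negligible} if its probability is $O(\delta^u)$ for every $u>0$.
\item $\W_q(X,Y)$ is the infimum of $\|X-Y\|_{L^q}$ over all couplings. Paths and sequences carry the norm $\|\cdot\|_\infty$.
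\end{itemize}
We use Burkholder's inequality for $\h$-valued martingale differences in the form
\begin{equation}\label{e.burk}
\Big\|\max_k\big\|\textstyle\sum_{j<k}D_j\big\|\Big\|_{L^q}\lesssim\Big(\sum_j\|D_j\|_{L^q}^2\Big)^{1/2},\qquad q\ge2.
\end{equation}
Given a coupling that depends measurably on a parameter, either coordinate can be generated from the other and an independent uniform variable \cite[Lemma 3.22, Theorem 6.10]{Kal}. We do this without further comment.

\subsection{Gaussian Measure on Hilbert Space}

Standard facts on Gaussian measures and stochastic calculus in $\h$ are in \cite{DZ}. Let $b$ be a finite or infinite sequence of independent standard Brownian motions on $[0,1]$, let $Y=b_1$ be its value at time $1$, and let $Z$ be an independent random variable. For square integrable $g=g(Z,Y)$, define the $\ell^2$-valued process $h_t[g]$ by the It\^o representation
\[
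\EE\big[g\,\big|\,Z,(b_u)_{u\le t}\big]=\EE[g\,|\,Z]+\int_0^t h_u[g]\cdot db_u .
\]
It is linear in $g$ and vanishes on constants. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{e.bdg}
\Big\|\int_0^1|h_t[g]|\,dt\Big\|_{L^q}\lesssim\|g\|_{L^q},\qquad q\ge2 .
\end{equation}

\begin{lemma}[\bf Gaussian transport]\label{lem:foll}
Let $f=f(Z,Y)\ge\frac12$ satisfy $\EE f=1$ and $\EE f^2\le4$. Under $\PP'=f\,\PP$ there is a sequence $G$ of independent standard normal variables, independent of $Z$, with the following property. For every $q\ge2$ and every bounded operator $\Lambda$ from $\ell^2$ to a Hilbert space,
\[
\|\Lambda(Y-G)\|_{L^q(\PP')}\lesssim\Big\|\int_0^1\|\Lambda h_t[f]\|\,dt\Big\|_{L^{2q}(\PP)}\lesssim\|\Lambda\|\,\|f-1\|_{L^{2q}(\PP)} .
\]
The constants depend only on $q$.
\end{lemma}

\begin{proof}
Put $f_t=\EE[f\,|\,Z,(b_u)_{u\le t}]\ge\frac12$. By Girsanov's theorem, under $\PP'$ the process $b_t-\int_0^t h_u[f]/f_u\,du$ is a sequence of independent Brownian motions in a filtration whose initial $\sigma$-field is $\sigma(Z)$. Let $G$ be its value at time $1$. Then $\|\Lambda(Y-G)\|\le2\int_0^1\|\Lambda h_t[f]\|\,dt$. Now use the Cauchy--Schwarz inequality to remove the factor $f$, and apply \eqref{e.bdg} to $f-1$.
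\end{proof}

The integrand is explicit: $h_t[f]=(1-t)^{-1/2}\EE[f(Z,b_t+\sqrt{1-t}\,Y')Y'\,|\,Z,b_t]$, where $Y'$ is an independent copy of $Y$. Hence the coupling depends measurably on any further parameters in $f$.

\subsection{Assumptions}

\begin{assumptions}\label{ass}
The functional $\Psi$ is Fr\'echet differentiable, and there are $K\ge1$, $m\ge0$ and $\beta\in(0,1]$ such that the following hold.
\begin{enumerate}
\item[A1.] {\bf Decay of eigenvalues:} $\mathrm{Trace}(C)\le K$, and $\sum_{j>N}\lambda_j^2\le KN^{-\beta}$ for all $N\ge1$.
\item[A2.] {\bf Local Lipschitz bound:} $\|\nabla\Psi(0)\|\le K$, and
\[
\|\nabla\Psi(x)-\nabla\Psi(y)\|\le K(1+\|x\|+\|y\|)^m\|x-y\|\qquad\text{for all }x,y\in\h .
\]
\item[A3.] {\bf One-sided bound:} $\bra{\nabla\Psi(x+h)-\nabla\Psi(x),h}\ge-K|h|_C^2$ for all $x\in\h$ and $h\in C^{1/2}\h$.
\end{enumerate}
\end{assumptions}

\begin{remark}
The assumptions of \cite{PST} are a special case. Take for $\h$ their space $\h^s$ and for $C$ their operator $C_s$; the drift is unchanged when the gradient is taken in $\h^s$. The eigenvalues of $C_s$ are of order $j^{-2(\kappa-s)}$ with $2(\kappa-s)>1$, which gives A1. Their bound on the second derivative gives A2 with $m=0$, and hence A3, because $\|h\|^2\le\|C\|\,|h|_C^2$.
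\end{remark}

From now on $M$ denotes an exponent that depends only on $m$.

\begin{lemma}[\bf It\^o map]\label{lem:ito}
Let Assumptions \ref{ass} hold. For each $w\in C([0,T],\h)$ the equation $y(t)=w(t)+\int_0^td(y(u))\,du$ has a unique solution $y=\Theta(w)$, and
\begin{align}
\|\Theta(w)\|_\infty&\lesssim(1+\|w\|_\infty)^M,\label{e.ito1}\\
\|\Theta(w)-\Theta(\tilde w)-(w-\tilde w)\|_\infty&\lesssim(1+\|w\|_\infty+\|\tilde w\|_\infty)^M\int_0^T\|w(t)-\tilde w(t)\|\,dt.\label{e.ito2}
\end{align}
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

In particular $z=\Theta(x_*+\sqrt{2\tau}\,W)$ is the unique solution of \eqref{e.sde}, and $\|z\|_\infty$ has moments of all orders.

\section{Diffusion Limit Theorem}\label{sec:3}

We define the chain, state the main theorem, and deduce its upper bounds from three lemmas whose proofs are in section \ref{sec:4}.

\subsection{pCN Algorithm}

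Fix $\tau>0$ and $x^0=x_*\in\h$, and put $a=(1-2\delta)^{1/2}$. From the state $x$, the proposal \eqref{e.prop} is accepted with probability
\[
\alpha(x,\xi)=1\wedge\exp\big(-\tau^{-1}(\Psi(y)-\Psi(x))\big).
\]
Otherwise the chain stays at $x$. The rejection probability, and the law of the proposal noise given acceptance, are
\[
p(x)=1-\EE\,\alpha(x,\xi),\qquad \nu_x(d\xi)=\frac{\alpha(x,\xi)}{1-p(x)}\,\Normal(0,C)(d\xi).
\]
We write $\Delta x^k=x^{k+1}-x^k$. Directly from \eqref{e.prop}, with $\xi^k$ the proposal noise at step $k$,
\begin{equation}\label{e.crude}
\|\Delta x^k\|\lesssim\delta\|x^k\|+\sqrt\delta\,\|\xi^k\|,\qquad\|x^{k+1}\|\le\|x^k\|+\sqrt{2\tau\delta}\,\|\xi^k\|.
\end{equation}

\subsection{The Sharp Rate}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass} hold, and fix $x_*\in\h$ and $T>0$.
\begin{enumerate}
\item {\bf Upper bounds.} The chain and the solution $z$ of \eqref{e.sde} can be coupled so that, for every $q\in[1,\infty)$ and all sufficiently small $\delta$,
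\begin{align*}
\Big\|\max_{t_k\le T}\|x^k-z(t_k)\|\Big\|_{L^q}+\sup_{t\le T}\|z^\delta(t)-z(t)\|_{L^q}&\lesssim\sqrt\delta,\\
\Big\|\sup_{t\le T}\|z^\delta(t)-z(t)\|\Big\|_{L^q}&\lesssim\sqrt{\delta\log(1/\delta)} .
\end{align*}
The constants and the threshold for $\delta$ depend only on $K,m,\beta,\tau,T,q$ and $\|x_*\|$.
\item {\bf Lower bounds.} For all sufficiently small $\delta$,
\begin{align}
\W_1(z^\delta,z)&\gtrsim\sqrt{\delta\log(1/\delta)}&&\text{in }C([0,T],\h),\label{e.low1}\\
\W_1\big((x^k)_{t_k\le T},(z(t_k))_{t_k\le T}\big)&\gtrsim\sqrt\delta&&\text{if $\Psi$ is not constant},\label{e.low2}\\
\max_{t_k\le T}\W_1\big(x^k,z(t_k)\big)&\gtrsim\sqrt\delta&&\text{if }\nabla\Psi(x_*)\ne0.\label{e.low3}
\end{align}
\end{enumerate}
\end{theorem}

The core of the proof is a statement about Gaussian increments that are deleted at a small, history dependent rate. Set
\[
r=\lceil\delta^{-1/10}\rceil,\qquad\bar p=\delta^{1/2-\beta/100}.
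\]
Let $n$ be the smallest multiple of $r$ exceeding $T/\delta$, so that $n\delta\le T+1$. Divide the steps $0,\dots,n-1$ into consecutive blocks of length $r$, and let $[k]=r\lfloor k/r\rfloor$ be the first step of the block containing $k$.

\begin{conditions}\label{con}
The variables $\eta^k\sim\Normal(0,C)$ and $U^k,V^k\sim\mathrm{Uniform}(0,1)$ are all independent, and
\[
\gamma^k=\one_{\{U^k>p_k\}},\qquad X^k=\gamma^k\eta^k .
\]
Here $p_k$ is a measurable function of $(\gamma^j,X^j,V^j)_{j<k}$ that satisfies, for all values of its arguments,
\[
0\le p_k\le\bar p,\qquad|p_k-p_{[k]}|\le\delta^{3/4}.
\]
\end{conditions}

\begin{lemma}[\bf Strong invariance principle]\label{lem:sip}
Let A1 and Conditions \ref{con} hold. The process $(\gamma^k,X^k,V^k)_{k<n}$ can be coupled with a Brownian motion $B$ of covariance $C$ so that, for every $q\ge2$,
\[
\Big\|\max_{k\le n}\big\|\textstyle\sum_{j<k}X^j-B(k)\big\|\Big\|_{L^q}\lesssim1+\delta^{-1/2}\displaystyle\max_{k<n}\|p_k\|_{L^q}.
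\]
\end{lemma}

The next two lemmas allow us to apply this to the chain. For a unit vector $v$, put
\[
\Xi_v(x)=\sqrt{2/\tau}\ \EE\big[\bra{\nabla\Psi(x),\xi}_+\bra{v,\xi}^2\big].
\]

\begin{lemma}[\bf One-step estimates]\label{lem:step}
Let Assumptions \ref{ass} hold, let $q\ge2$, and let $\EE_x$ refer to one step of the chain from $x$. Then
\begin{gather}
p(x)\lesssim\sqrt\delta\,\rho(x)^M,\qquad|p(x)-p(x')|\lesssim\big(\sqrt\delta\,\|x-x'\|+\delta\big)\big(\rho(x)+\rho(x')\big)^M,\label{e.p}\\
\|\EE_x\Delta x-\delta\,d(x)\|\lesssim\delta^{3/2}\rho(x)^M,\label{e.drift}\\
\big|\EE_x\bra{v,\Delta x}^2-2\tau\delta\big(\bra{v,Cv}-\sqrt\delta\,\Xi_v(x)\big)\big|\lesssim\delta^2\rho(x)^M.\label{e.var}
\end{gather}
Moreover there is a measurable map $\Phi$ such that, for independent $\eta\sim\Normal(0,C)$ and $V\sim\mathrm{Uniform}(0,1)$, the vector $\Phi(x,\eta,V)$ has law $\nu_x$ and
\begin{equation}\label{e.Phi}
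\|\Phi(x,\eta,V)-\eta\|_{L^q}\lesssim\sqrt\delta\,\rho(x)^M\qquad\text{whenever }p(x)\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{lemma}[\bf A priori bound]\label{lem:apriori}
Under Assumptions \ref{ass}, $\big\|\max_{k\le n}\|x^k\|\big\|_{L^q}\lesssim1$ for every $q$.
\end{lemma}

We record a representation of the interpolant. We have $z^\delta=\Theta(w^\delta)$, where
\begin{equation}\label{e.w}
w^\delta(t)=z^\delta(t)-\int_0^td(z^\delta(u))\,du=m^\delta(t)+\int_0^t\big[d(x^{\lfloor u/\delta\rfloor})-d(z^\delta(u))\big]\,du
\end{equation}
and $m^\delta$ interpolates linearly the values $m^\delta(t_k)=x_*+\sum_{j<k}(\Delta x^j-\delta\,d(x^j))$.

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bounds]
We work on $[0,n\delta]$ and take $q\ge2$.
\begin{itemize}
\item {\bf Reduction to Conditions \ref{con}.}
With $\gamma^k=\one_{\{U^k>p(x^k)\}}$ and $X^k=\gamma^k\eta^k$, the recursion
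\[
\Delta x^k=\gamma^k\big((a-1)x^k+\sqrt{2\tau\delta}\,\Phi(x^k,X^k,V^k)\big)
\]
generates the pCN chain. Let $\vartheta$ be the first $k$ for which $p(x^k)>\bar p$ or $|p(x^k)-p(x^{[k]})|>\delta^{3/4}$. For small $\delta$ we have $\vartheta\ge1$. By \eqref{e.crude}, \eqref{e.p} and Lemma \ref{lem:apriori}, for every $q$ and $k\le n$,
\[
\|\Delta x^k\|_{L^q}\lesssim\sqrt\delta,\qquad\|p(x^k)\|_{L^q}\lesssim\sqrt\delta,\qquad\|p(x^k)-p(x^{[k]})\|_{L^q}\lesssim r\delta\lesssim\delta^{9/10}.
\]
Markov's inequality and a union bound show that $\{\vartheta\le n\}$ is negligible.

Now replace $p(x^k)$ in the definition of $\gamma^k$ by $p_k=p(x^{k\wedge(\vartheta-1)})$. This does not change $x^0,\dots,x^\vartheta$. The new process satisfies Conditions \ref{con}, and $\|p_k\|_{L^q}\lesssim\sqrt\delta$. Couple it with $B$ by Lemma \ref{lem:sip}. After step $\vartheta$, continue $x^k$ by the true pCN dynamics with fresh randomness, so that $\{x^k\}$ has exactly the pCN law. Put
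\[
W(t)=\sqrt\delta\,B(t/\delta),\qquad z=\Theta(x_*+\sqrt{2\tau}\,W),
\]
and let $\widehat W$ be the linear interpolant of $W$ at the times $t_k$.

\item {\bf Comparison of the driving paths.}
Let
\[
e^k=\one_{\{k<\vartheta\}}\big(\Delta x^k-\delta\,d(x^k)-\sqrt{2\tau\delta}\,X^k\big).
\]
Condition on $(\gamma^j,X^j,V^j)_{j<k}$. Then $X^k$ is centred, so \eqref{e.drift} bounds the conditional mean of $e^k$ by a multiple of $\delta^{3/2}\rho(x^k)^M$. By \eqref{e.Phi}, its conditional $L^q$ norm is at most a multiple of $\delta\rho(x^k)^M$. Hence \eqref{e.burk} and Lemma \ref{lem:apriori} give $\|\max_{k\le n}\|\sum_{j<k}e^j\|\|_{L^q}\lesssim\sqrt\delta$. On $\{\vartheta>n\}$,
\[
m^\delta(t_k)-x_*-\sqrt{2\tau}\,W(t_k)=\sqrt{2\tau\delta}\,\Big(\sum_{j<k}X^j-B(k)\Big)+\sum_{j<k}e^j .
\]
By A2, the last integrand in \eqref{e.w} has $L^q$ norm $O(\sqrt\delta)$. On the negligible event we use the Cauchy--Schwarz inequality and the bounded moments of $\|w^\delta\|_\infty$ and $\|W\|_\infty$. Altogether,
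\[
\big\|\,\|w^\delta-x_*-\sqrt{2\tau}\,\widehat W\|_\infty\big\|_{L^q}\lesssim\sqrt\delta .
\]

\item {\bf Application of the It\^o map.}
For each $t$ we have $\|\widehat W(t)-W(t)\|_{L^q}\lesssim\sqrt\delta$. So \eqref{e.ito2} and H\"older's inequality give
\[
\big\|\,\|z^\delta-z-\sqrt{2\tau}\,(\widehat W-W)\|_\infty\big\|_{L^q}\lesssim\sqrt\delta .
\]
Since $\widehat W-W$ vanishes at the times $t_k$, the first bound follows. Finally, $\|\widehat W-W\|_\infty$ is $\sqrt\delta$ times the largest of the suprema of $n$ independent Brownian bridges on $[0,1]$. These suprema have Gaussian tails with constants depending only on $K$. Their maximum therefore has $L^q$ norm $O(\sqrt{\log n})$, which proves the second bound.\qedhere
\end{itemize}
\end{proof}

\section{Key Estimates}\label{sec:4}

We prove Lemmas \ref{lem:step}, \ref{lem:apriori} and \ref{lem:sip}, and then the lower bounds.

\subsection{Acceptance Probability, Drift and Noise}

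\begin{proof}[Proof of Lemma \ref{lem:step}]
We have $|1-(1\wedge e^{-u})-u_+|\le u^2/2$ for all real $u$. A Taylor expansion of $\Psi$ using A2 therefore gives
\begin{equation}\label{e.alpha}
\Big|1-\alpha(x,\xi)-\sqrt{2\delta/\tau}\,\bra{\nabla\Psi(x),\xi}_+\Big|\lesssim\delta\,\rho(x)^M\rho(\xi)^M .
\end{equation}
In particular $\|1-\alpha(x,\xi)\|_{L^q}\lesssim\sqrt\delta\,\rho(x)^M$ for every $q$. Taking expectations in \eqref{e.alpha},
\[
p(x)=\sqrt{\delta/(\pi\tau)}\,\|C^{1/2}\nabla\Psi(x)\|+O(\delta\rho(x)^M),
\]
which gives \eqref{e.p}.

By the symmetry $\xi\mapsto-\xi$, we have $\EE[\bra{g,\xi}_+\xi]=\frac12Cg$ for $g\in\h$. Hence
\[
\EE_x\Delta x=(a-1)(1-p(x))x-\sqrt{2\tau\delta}\,\EE[(1-\alpha)\xi]=\delta\,d(x)+O(\delta^{3/2}\rho(x)^M).
\]
Next expand the square in $\EE_x\bra{v,\Delta x}^2=\EE[\alpha\bra{v,(a-1)x+\sqrt{2\tau\delta}\,\xi}^2]$. Since $a-1=O(\delta)$ and $\|\EE[\alpha\xi]\|\lesssim\sqrt\delta\,\rho(x)^M$, this equals $2\tau\delta\,\EE[\alpha\bra{v,\xi}^2]+O(\delta^2\rho(x)^M)$. Now \eqref{e.alpha} gives \eqref{e.var}.

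It remains to construct $\Phi$. If $p(x)>\frac12$, sample $\nu_x$ using $V$ alone. Otherwise let
\[
f=\frac{\max(\alpha,\frac12)}{\EE\max(\alpha,\frac12)}\in[\tfrac12,2],\qquad\text{so that}\quad\|f-1\|_{L^{2q}}\lesssim\sqrt\delta\,\rho(x)^M .
\]
Apply Lemma \ref{lem:foll} to the coordinates $\bra{\xi,\varphi_j}/\lambda_j$, with $\Lambda u=\sum_j\lambda_ju_j\varphi_j$. It couples $\tilde\xi\sim f\,\Normal(0,C)$ with $\eta$ so that $\|\tilde\xi-\eta\|_{L^q}\lesssim\sqrt\delta\,\rho(x)^M$. Couple $\xi'\sim\nu_x$ maximally with $\tilde\xi$. Then
\[
\PP(\xi'\ne\tilde\xi)\lesssim\PP(\alpha<\tfrac12)\lesssim\big(\sqrt\delta\,\rho(x)^M\big)^{2q}.
\]
Both laws have density at most $2$ with respect to $\Normal(0,C)$, so the Cauchy--Schwarz inequality gives $\|\xi'-\tilde\xi\|_{L^q}\lesssim\sqrt\delta\,\rho(x)^M$. Let $\Phi$ generate $\xi'$ from $\eta$ and $V$.
\end{proof}

\subsection{A Priori Bound}

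\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Take $M\ge m+1$ as in \eqref{e.drift}. Let $\sigma$ be the minimum of $n$ and the first $k$ with $\rho(x^k)^M>\delta^{-1/2}$. On $\{k<\sigma\}$, conditionally on the past, \eqref{e.crude}, \eqref{e.drift} and A2 give three bounds:
\begin{itemize}
\item $\Delta x^k-\delta\,d(x^k)$ has mean $O(\delta)$;
\item $\Delta x^k$ has $L^q$ norm $O(\sqrt\delta)$;
\item $d(x^k)-d(z^\delta(u))$ has $L^q$ norm $O(1)$ for $u\in[t_k,t_{k+1}]$.
\end{itemize}
By \eqref{e.burk} and \eqref{e.w}, all moments of $\sup_{t\le t_\sigma}\|w^\delta(t)\|$ are bounded. Applying \eqref{e.ito1} to $w^\delta$ stopped at $t_\sigma$, the same holds for $\max_{k\le\sigma}\|x^k\|$. Therefore $\{\sigma<n\}$ is negligible. On that event we use the Cauchy--Schwarz inequality and the bound $\|\max_{k\le n}\|x^k\|\|_{L^{2q}}\lesssim\delta^{-1/2}$, which follows from \eqref{e.crude}.
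\end{proof}

\subsection{Strong Invariance Principle}

\begin{proof}[Proof of Lemma \ref{lem:sip}]
Put $N=\lceil\delta^{-1/20}\rceil\wedge\dim\h$ and $L=\lfloor\delta^{-1/40}\rfloor$. Then
\begin{equation}\label{e.param}
\sum_{j>N}\lambda_j^2\lesssim\delta^{\beta/20},\qquad\frac{LN}{r}\to0,\qquad r\bar p\le r^{3/2}\bar p\le\delta^{1/3}.
\end{equation}
The superscripts $\lo$ and $\hi$ denote projection onto the span of $\varphi_1,\dots,\varphi_N$ and onto its orthogonal complement. Define $\Lambda:\RR^N\to\h$ by $\Lambda u=\sum_{j\le N}\lambda_ju_j\varphi_j$, and let $\mu$ be the standard Gaussian measure on $\RR^N$. Then $\|\Lambda\|^2\le K$ and $\int\|\Lambda u\|^2\mu(du)\le K$.

\begin{itemize}
\item {\bf High modes: a compensating clock.}
Take the following independent objects: a Brownian motion $B^\hi$ whose covariance is the restriction of $C$ to the high modes, uniform variables $U^k,V^k$, and vectors $y^k\sim\mu$. Put $\epsilon=6\bar p$ and $\ell_0=0$. Define recursively $\gamma^k=\one_{\{U^k>p_k\}}$ and
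\[
\ell_{k+1}=\begin{cases}(1-\epsilon)\ell_k,&\gamma^k=1,\\ \ell_k+1,&\gamma^k=0,\end{cases}
\qquad\sigma_k=k-\ell_k,\qquad
X^k=\gamma^k\Lambda y^k+\frac{B^\hi(\sigma_{k+1})-B^\hi(\sigma_k)}{\sqrt{1+\epsilon\ell_k}} .
\]
Note that $\sigma_{k+1}-\sigma_k=\gamma^k(1+\epsilon\ell_k)$. Enlarge the filtration of $B^\hi$ at time $0$ by all the $U^j,V^j,y^j$. By induction, $\sigma_k$ is a stopping time and $\sigma_{k+1}$ is known at time $\sigma_k$. By the strong Markov property, $(\gamma^k,X^k,V^k)$ has the law prescribed by Conditions \ref{con}.

The lag $\ell_k$ stays small. If $\ell_k\ge1$, the conditional expectation of $e^{\ell_{k+1}-\ell_k}$ is at most $e^{-\epsilon}+e\bar p\le1$. If $\ell_k<1$, then $e^{\ell_{k+1}}\le e^2$. Thus $\EE e^{\ell_k}\le1+e^2k$, and $\ell_*=\max_{k\le n}\ell_k$ satisfies $\|\ell_*\|_{L^q}\lesssim\log n$ for every $q$. Now
\[
\sum_{j<k}X^{j,\hi}-B^\hi(k)=\sum_{j<k}\big(1-\sqrt{1+\epsilon\ell_j}\big)X^{j,\hi}+\big(B^\hi(k-\ell_k)-B^\hi(k)\big).
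\]
The first term on the right is a martingale. By \eqref{e.burk} and \eqref{e.param}, its maximum has $L^q$ norm
\[
\lesssim\sqrt n\,\epsilon\,(\log n)\,\delta^{\beta/40}\lesssim\delta^{\beta/40-\beta/100}\log n\lesssim1 .
\]
The second term is bounded by $2(1+\ell_*)\max_{j<n}\sup_{u\in[0,1]}\|B^\hi(j+u)-B^\hi(j)\|$. For any $q'\ge2q$ this has $L^q$ norm $\lesssim(\log n)\,n^{1/q'}\delta^{\beta/40}$, which is bounded if $q'$ is large. The high modes thus contribute $O(1)$.

\item {\bf Low modes: concealing the rejections.}
We treat the blocks in order. Fix one and label its steps $1,\dots,r$. Let $\G$ be generated by the whole of $B^\hi$, all the $V^j$, and every variable used in the earlier blocks. Until the last step of the proof we work conditionally on $\G$. Then $p_1$ is a constant, and $p_i$ is a function of $(\gamma^j,\gamma^jy^j)_{1\le j<i}$.

Let $\mathcal A=\{i:\gamma^i=0\}$. On $\{\mathcal A=A\}$, the law of $(y^i)_{i\notin A}$ has density
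\[
\omega_A=\prod_{i\in A}p_i\prod_{i\notin A}(1-p_i)
\]
with respect to the product of copies of $\mu$. Here the $p_i$ are evaluated along the history with rejection set $A$. Put $\bar\omega_A=p_1^{|A|}(1-p_1)^{r-|A|}$. Conditions \ref{con} give
\begin{equation}\label{e.omega}
\omega_A\le\bar p^{|A|},\qquad\omega_\emptyset\ge1-r\bar p,\qquad\PP(|\mathcal A|\ge j)\le(r\bar p)^j\le\delta^{j/3}.
\end{equation}
Changing one factor at a time in the product, they also give
\begin{equation}\label{e.freeze}
\sum_A\sup|\omega_A-\bar\omega_A|\le\delta^{3/4}\sum_A\big(|A|\bar p^{|A|-1}+r\bar p^{|A|}\big)\lesssim r\delta^{3/4}\lesssim\sqrt\delta .
\end{equation}

The set $E=\{u:\|\Lambda u\|^2\le2K\}$ has $\mu(E)\ge\frac12$. Let $\chi^1,\dots,\chi^r$ be new independent vectors with law $\mu(\cdot\,|E)$. If $|\mathcal A|\le L$, define
\[
Y^i=\chi^i\quad(i\in\mathcal A),\qquad Y^i=y^i-\frac1{r-|\mathcal A|}\sum_{j\in\mathcal A}\chi^j\quad(i\notin\mathcal A).
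\]
If $|\mathcal A|>L$, which is a negligible event, let $Y=(Y^1,\dots,Y^r)$ be a new sample from $\mu^{\otimes r}$. On $\{|\mathcal A|\le L\}$ the block sum is unchanged and the partial sums move by a controlled amount:
\begin{equation}\label{e.insert}
\sum_{i=1}^rY^i=\sum_{i=1}^r\gamma^iy^i,\qquad\max_{k\le r}\Big\|\sum_{i\le k}\big(X^{i,\lo}-\Lambda Y^i\big)\Big\|\le\sqrt{2K}\,|\mathcal A| .
\end{equation}

\item {\bf The density of the modified block.}
With respect to $\mu^{\otimes r}$, the vector $Y$ has density
\[
f=\omega_\emptyset+\sum_{1\le|A|\le L}f_A+\PP(|\mathcal A|>L).
\]
Here, writing $\bar u=(r-|A|)^{-1}\sum_{i\in A}u^i$,
\[
f_A(u)=\omega_A\big((u^i+\bar u)_{i\notin A}\big)\prod_{i\in A}\frac{\one_E(u^i)}{\mu(E)}\prod_{i\notin A}e^{-\bar u\cdot u^i-|\bar u|^2/2}.
\]
To estimate $f_A$, first integrate over $(u^i)_{i\notin A}$. Then use that, under $\mu^{\otimes r}$, the variable $(r-|A|)|\bar u|^2$ is $|A|/(r-|A|)$ times a chi-square variable with $N$ degrees of freedom. Since $LN/r\to0$,
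\[
\|f_A\|_{L^q}^q\le(2\bar p)^{q|A|}\Big(1-\frac{(q^2-q)|A|}{r-|A|}\Big)^{-N/2}\le2\,(2\bar p)^{q|A|}.
\]
Summing over $A$ and using \eqref{e.omega}, we obtain
\begin{equation}\label{e.f}
f\ge\tfrac12,\qquad\|f-1\|_{L^q}\lesssim r\bar p\qquad\text{for every }q.
\end{equation}

\item {\bf Transport of the block sum.}
Errors in the block sums accumulate, so these need a finer estimate. Let $g$ be the density of $S=r^{-1/2}\sum_iY^i$ with respect to $\mu$. It is a conditional expectation of $f$, so it also satisfies \eqref{e.f}. Let
\[
g_\theta(u)=(1-\theta)^{-N/2}\exp\Big(-\frac{\theta|u|^2}{2(1-\theta)}\Big)
\]
be the density of $\Normal(0,(1-\theta)I)$ with respect to $\mu$. For $\theta\le L/r$ we have $g_\theta\le2$. By \eqref{e.insert}, the event $\{\mathcal A=A\}$ with $|A|\le L$ contributes to $g$ the function $g_{|A|/r}$ multiplied by a conditional average of $\omega_A$. Hence \eqref{e.freeze} gives
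\[
g=\sum_{|A|\le L}\bar\omega_A\,g_{|A|/r}+\PP(|\mathcal A|>L)+R,\qquad\sup|R|\lesssim\sqrt\delta .
\]
A Gaussian integration shows that $\EE[g_\theta(b_1)\,|\,b_t]=(1-t\theta)^{-N/2}\exp\big(-\theta|b_t|^2/(2(1-t\theta))\big)$. This is at most $2$, and $h_t[g_\theta]$ is its gradient in $b_t$. Therefore
\[
\|\Lambda h_t[g_\theta]\|\le4\theta\,\|\Lambda b_t\|.
\]
Also $\sum_A\bar\omega_A|A|/r=p_1$, and $\|\Lambda b_t\|_{L^{2q}}\lesssim1$. Apply Lemma \ref{lem:foll} to $g$, using \eqref{e.bdg} for the term $R$. It couples $S$ with $G^S\sim\mu$ so that
\begin{equation}\label{e.S}
\|\Lambda(S-G^S)\|_{L^q}\lesssim p_1+\sqrt\delta,\qquad\|S-G^S\|_{L^q}\lesssim r\bar p .
\end{equation}

\item {\bf Transport of the remaining coordinates.}
Complete $S$ to an orthogonal change of coordinates $Y\mapsto(S,Y^\perp)$ of $\RR^{Nr}$. Apply Lemma \ref{lem:foll} to $f$, with $Z=S$. It gives a standard Gaussian vector $G^\perp$, independent of $S$, with $\|Y^\perp-G^\perp\|_{L^q}\lesssim r\bar p$. Generate $G^S$ from $S$ and a new uniform variable, so that it is independent of $G^\perp$. Changing coordinates back, we obtain $G=(G^1,\dots,G^r)\sim\mu^{\otimes r}$ with
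\begin{equation}\label{e.G}
\sum_{i=1}^rG^i=\sqrt r\,G^S,\qquad\|Y-G\|_{L^q}\lesssim r\bar p .
\end{equation}
The construction uses only the current block and new independent randomness, so it does not affect the law of later blocks.

\item {\bf Summation over the blocks.}
In each block, $G$ has conditional law $\mu^{\otimes r}$ given $\G$. Returning to the original labels, $B^\lo(k)=\Lambda\sum_{j<k}G^j$ is therefore a Gaussian random walk independent of $B^\hi$. Fill it in with independent Brownian bridges and put $B=B^\lo+B^\hi$. This is a Brownian motion with covariance $C$.

For each block let $D$ be the sum of $X^{i,\lo}-\Lambda G^i$ over its steps. Both terms are centred given $\G$, so the vectors $D$ are martingale differences. On $\{|\mathcal A|\le L\}$ we have $D=\sqrt r\,\Lambda(S-G^S)$, and the complement is negligible. By \eqref{e.S}, the block starting at step $k$ has $\|D\|_{L^q}\lesssim\sqrt r\,(\|p_k\|_{L^q}+\sqrt\delta)$. There are $n/r$ blocks. By \eqref{e.burk}, the largest low-mode error at the ends of blocks has $L^q$ norm
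\[
\lesssim\sqrt n\,\Big(\max_{k<n}\|p_k\|_{L^q}+\sqrt\delta\Big)\lesssim1+\delta^{-1/2}\max_{k<n}\|p_k\|_{L^q}.
\]

Inside a block with $|\mathcal A|\le L$, the additional error is at most
\[
\sqrt{2K}\,|\mathcal A|+\sqrt{Kr}\,|Y-G|
\]
by \eqref{e.insert}. By \eqref{e.omega}, the probability that some block has $|\mathcal A|\ge j$ is $\lesssim\delta^{j/3-1}$. So the largest $|\mathcal A|$ has bounded moments of all orders. Put $q'=\max(q,3)$. By \eqref{e.G} and \eqref{e.param}, the largest $\sqrt r\,|Y-G|$ has $L^q$ norm $\lesssim n^{1/q'}\delta^{1/3}\lesssim1$. Finally, the event that some block has $|\mathcal A|>L$ is negligible, and all the errors have moments that are polynomial in $n$. That event therefore contributes $O(1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bounds]
Let $v=\varphi_1$.
\begin{itemize}
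\item {\bf Interpolation error.}
The functional
\[
w\mapsto\max_{t_{k+1}\le T}\big|\bra{v,\,w(t_k+\delta/2)-\tfrac12w(t_k)-\tfrac12w(t_{k+1})}\big|
\]
is $2$-Lipschitz and vanishes at $z^\delta$. At $z$ it equals, up to an error $\delta\|d(z)\|_\infty$, the largest modulus of $\lfloor T/\delta\rfloor$ independent $\Normal(0,\tau\lambda_1^2\delta/2)$ variables. Its expectation is therefore $\gtrsim\sqrt{\delta\log(1/\delta)}$, which proves \eqref{e.low1}.

\item {\bf A time at which rejections occur.}
The function $\Xi_v\ge0$ is continuous with polynomial growth, and it is positive wherever $\nabla\Psi\ne0$. If $\nabla\Psi(x_*)\neq0$, put $t_*=0$. Otherwise put $t_*=T/2$. Every continuous path $y$ starting at $x_*$ equals $\Theta(y-\int_0^\cdot d(y))$. Since $\Theta$ is continuous and $W$ has full support among paths starting at $0$, the law of $z(T/2)$ charges every nonempty open set. In both cases, for nonconstant $\Psi$,
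\[
c_*=\EE\,\Xi_v(z(t_*))>0 .
\]

\item {\bf The variance deficit.}
For small $h>0$, put $k_0=\lceil t_*/\delta\rceil$ and $k_1=\lfloor(t_*+h)/\delta\rfloor$. For a sequence $y=(y^k)$, let $D_k=\bra{v,y^k-y^{k_0}}$ and
\[
F(y)=D_{k_1}^2-2\delta\sum_{k=k_0}^{k_1-1}D_k\bra{v,d(y^k)}
=\sum_{k=k_0}^{k_1-1}\Big(2D_k\bra{v,\Delta y^k-\delta\,d(y^k)}+\bra{v,\Delta y^k}^2\Big).
\]
We evaluate $F$ at $\mathbf x=(x^k)$ and at $\mathbf z=(z(t_k))$. In both cases $\|D_k\|_{L^2}\lesssim\sqrt h$, and the conditional mean of $\Delta y^k-\delta\,d(y^k)$ has $L^2$ norm $O(\delta^{3/2})$. For the chain this follows from \eqref{e.drift}. For the diffusion it follows from
\[
\|d(z(u))-d(z(t_k))\|_{L^2}\lesssim\sqrt\delta,\qquad u\in[t_k,t_{k+1}].
\]
The same bound gives $\EE\bra{v,z(t_{k+1})-z(t_k)}^2=2\tau\delta\bra{v,Cv}+O(\delta^2)$. Comparing with \eqref{e.var},
\[
\EE F(\mathbf z)-\EE F(\mathbf x)=2\tau\delta^{3/2}\sum_{k=k_0}^{k_1-1}\EE\,\Xi_v(x^k)+O(h^{3/2}\sqrt\delta)+O(\delta),
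\]
with constants independent of $h$. By the upper bounds and Lemma \ref{lem:apriori}, $\delta\sum_k\EE\,\Xi_v(x^k)$ converges to $\int_{t_*}^{t_*+h}\EE\,\Xi_v(z(u))\,du$, which is $c_*h+o(h)$. Fixing $h$ small enough, we obtain $c>0$ such that $\EE F(\mathbf z)-\EE F(\mathbf x)\ge c\sqrt\delta$ for all small $\delta$.

\item {\bf Truncation.}
Uniformly in $\delta$, we have $|F(y)|\lesssim(1+\|y\|_\infty)^M$ and
\[
|F(y)-F(y')|\lesssim(1+\|y\|_\infty+\|y'\|_\infty)^M\|y-y'\|_\infty .
\]
For $R\ge1$ let $\psi_R(y)=1\wedge(R+1-\|y\|_\infty)_+$. Then $F\psi_R$ is Lipschitz with constant $O(R^M)$. The remainder $F(1-\psi_R)$ satisfies the same bounds as $F$ and vanishes on the ball of radius $R$. Using the coupling of the upper bound, H\"older's inequality and Markov's inequality, its expectations at $\mathbf x$ and $\mathbf z$ differ by $O(\sqrt\delta/R)$. Thus
\[
c\sqrt\delta\le c'R^M\,\W_1(\mathbf x,\mathbf z)+c'\sqrt\delta/R ,
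\]
with $c'$ independent of $R$. Taking $R$ large proves \eqref{e.low2}.

If $t_*=0$, then $y^{k_0}=x_*$ is fixed. So $F$ is a linear combination of functions of single coordinates $y^k$, with coefficients of bounded total mass. Truncating each of these functions separately proves \eqref{e.low3}.\qedhere
\end{itemize}
\end{proof}

\section{Lipschitz Potentials}\label{sec:5}

The algorithm never differentiates $\Psi$, and its diffusion limit does not require a continuous gradient. In this section we drop Assumptions \ref{ass}. We suppose only that $C$ is positive and trace class and that $\Psi$ is Lipschitz on bounded sets.

\subsection{The Limit Equation}

A theorem of Phelps \cite{Phelps} states that a locally Lipschitz real function on a separable Banach space is G\^ateaux differentiable outside a set that is null for every nondegenerate Gaussian measure. We let $\nabla\Psi$ be the G\^ateaux gradient where it exists, and $0$ elsewhere. It is a Borel map, bounded on bounded sets.

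If $\Psi$ is globally Lipschitz, then $C^{1/2}\nabla\Psi$ is bounded. Girsanov's theorem then shows that \eqref{e.sde} has a weak solution, unique in law. In general, let $\Psi_R$ be the composition of $\Psi$ with the radial retraction onto the ball of radius $R+1$. It is bounded and Lipschitz. By Girsanov's theorem again, the solutions for $\Psi_R$, stopped on reaching norm $R$, have consistent laws. They define a weak solution $z$ of \eqref{e.sde}, unique in law, up to the explosion time $\zeta=\lim_{R\to\infty}\inf\{t:\|z(t)\|\ge R\}$.

\subsection{Convergence up to Explosion}

\begin{theorem}\label{thm:lip}
Let $\Psi$ be Lipschitz on bounded sets, and let $x_*\in\h$. For every bounded continuous $F:C([0,T],\h)\to\RR$ with bounded support,
\[
\lim_{\delta\to0}\EE F(z^\delta)=\EE\big[F(z);\,\zeta>T\big].
\]
Consequently $z^\delta$ converges weakly in $C([0,T],\h)$ if and only if $\zeta>T$ almost surely, and the limit is then $z$.
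\end{theorem}

\begin{proof}
The second assertion follows from the first by letting cutoff functions increase to $1$. We prove the first.
\begin{itemize}
\item {\bf Localization.}
Let $F$ vanish when $\|w\|_\infty\ge R$, where $R>\|x_*\|$. Drive the chains for $\Psi$ and $\Psi_R$ with the same randomness. They agree up to and including the first step at which the norm is at least $R$, unless $\sqrt{2\tau\delta}\,\|\xi^k\|>1$ for some $k\le T/\delta$. That event is negligible. It therefore suffices to prove that $z^\delta$ converges weakly to $z$ when $\Psi$ is bounded and Lipschitz. In this case $\alpha$ is bounded below, and it is Lipschitz in $\xi$ with constant $O(\sqrt\delta)$.

\item {\bf The chain of accepted moves.}
Let $Z$ be the coordinate process on $C([0,T+1],\h)$, and let $\QQ$ be the law of \eqref{e.sde} with $\Psi=0$. Define $h$ by $e^{-h}=a$, so that $h/\delta\to1$. Under $\QQ$ we have $Z_{(k+1)h}=aZ_{kh}+\sqrt{2\tau\delta}\,\xi^k$, with independent $\xi^k\sim\Normal(0,C)$. Put
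\[
\mathcal L^\delta=\prod_{k:\,(k+1)h\le T+1}\frac{\alpha(Z_{kh},\xi^k)}{1-p(Z_{kh})},\qquad\PP^\delta=\mathcal L^\delta\,\QQ .
\]
Under $\PP^\delta$, the sequence $(Z_{kh})$ has the law of the successive accepted states of the pCN chain. Each factor has conditional mean $1$ and conditional variance $O(\delta)$. Hence $\mathcal L^\delta$ is bounded in $L^2(\QQ)$.

\item {\bf Convergence of the drift.}
Let
\[
b^\delta(x)=\sqrt{2\tau/\delta}\ \frac{\EE[\alpha(x,\xi)\,\xi]}{1-p(x)} .
\]
By the variance bound, $b^\delta$ is bounded uniformly in $x$ and $\delta$. Suppose that $\Psi$ is G\^ateaux differentiable at $x$. Since $\Psi$ is Lipschitz, its difference quotients at $x$ converge uniformly over compact sets of directions. So for each $\xi$, uniformly for $u$ in a compact set,
\[
\delta^{-1/2}\big(1-\alpha(x+\sqrt\delta\,u,\xi)\big)\to\sqrt{2/\tau}\,\bra{\nabla\Psi(x),\xi}_+ .
\]
By dominated convergence, $b^\delta(x+\sqrt\delta\,u)\to-C\nabla\Psi(x)$, uniformly for $u$ in a compact set.

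Fix $t>0$. Under $\QQ$ the vector $Z_t$ is a nondegenerate Gaussian, so it is almost surely a point of differentiability. The family $(Z_{h\lfloor t/h\rfloor}-Z_t)/\sqrt\delta$ is tight in $\h$, because each member is a bounded multiple of an $\Normal(0,C)$ vector plus a term tending to $0$. Hence $b^\delta(Z_{h\lfloor t/h\rfloor})\to-C\nabla\Psi(Z_t)$ in probability. By boundedness,
\begin{equation}\label{e.b}
\int_0^{T+1}\big\|b^\delta(Z_{h\lfloor t/h\rfloor})+C\nabla\Psi(Z_t)\big\|\,dt\to0\qquad\text{in }L^2(\QQ).
\end{equation}

\item {\bf Identification of the limit.}
Let $\mathcal L$ be a weak limit in $L^2(\QQ)$ of $\mathcal L^\delta$ along a sequence $\delta\to0$, and put $\PP^0=\mathcal L\,\QQ$. Under $\PP^\delta$, the process
\[
e^{kh}Z_{kh}-\delta\sum_{j<k}e^{(j+1)h}b^\delta(Z_{jh})
\]
is a martingale in the filtration of $Z$ at the times $kh$. Fix $s<t<T+1$. Test the increment of this martingale between $h\lceil s/h\rceil$ and $h\lceil t/h\rceil$ against a bounded function of $(Z_u)_{u\le s}$. By \eqref{e.b} the increment converges strongly in $L^2(\QQ)$, while $\mathcal L^\delta$ converges weakly. It follows that
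\[
e^tZ_t+\int_0^te^uC\nabla\Psi(Z_u)\,du
\]
is a continuous $\PP^0$-martingale. Since $\PP^0\ll\QQ$, its quadratic variation is $2\tau C\int_0^te^{2u}du$. By L\'evy's characterization, $Z$ solves \eqref{e.sde} under $\PP^0$. Uniqueness in law now shows that $\PP^\delta$ converges weakly to the law of $z$ as $\delta\to0$.

\item {\bf Restoring the rejections.}
Realize the chain as $x^k=Z_{(k-R_k)h}$, where $Z$ has law $\PP^\delta$ and $R_k$ counts the rejections before step $k$. For $k\le T/\delta+1$, \eqref{e.crude} gives
\[
\EE\,p(x^k)\lesssim\sqrt\delta+\delta\,\EE\|x^k\|\lesssim\sqrt\delta .
\]
Hence $\max_k|(k-R_k)h-t_k|\to0$ in probability. The weak convergence of $\PP^\delta$ controls the modulus of continuity of $Z$. Therefore $\sup_{t\le T}\|z^\delta(t)-Z_t\|\to0$ in probability.\qedhere
\end{itemize}
\end{proof}

\section{Examples}\label{sec:6}

The numerical experiments of \cite{PST} take the Brownian bridge on $[0,1]$ as reference measure, together with the potential
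\[
\Psi(x)=\frac\lambda4\int_0^1\big(x(u)^2-1\big)^2\,du,\qquad\lambda>0 .
\]
Their theorem does not cover this case. Let $\h$ be the Sobolev space of order $s\in[\frac14,\frac12)$ defined by the sine basis; it embeds in $L^4(0,1)$. On $\h$ the covariance has eigenvalues $\pi^{-2}j^{2s-2}$, so A1 holds with $\beta=1-2s$. Since $\bra{\nabla\Psi(x),h}=\lambda\int_0^1(x^3-x)h$, H\"older's inequality gives A2 with $m=2$. Monotonicity of the cube gives
\[
\bra{\nabla\Psi(x+h)-\nabla\Psi(x),h}\ge-\lambda\|h\|_{L^2(0,1)}^2,
\]
and hence A3. Thus \eqref{e.main} holds for this example from every starting point. The upper bound is uniform over all spectral truncations, since these satisfy Assumptions \ref{ass} with the same constants.

A nondifferentiable example is $\Psi(x)=\lambda\int_0^1|x(u)|\,du$ on $L^2(0,1)$. It is globally Lipschitz, so $\zeta=\infty$, and Theorem \ref{thm:lip} gives the diffusion limit from every starting point.

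\section{Conclusion}\label{sec:7}

The results bear on both uses of the algorithm.
\begin{itemize}
\item {\bf Optimization.} Using only values of $\Psi$ and Gaussian samples, pCN follows the noisy gradient flow for $J$ to within $O(\sqrt\delta)$ at all its steps simultaneously. Accuracy $\varepsilon$ on a fixed time interval costs $O(\varepsilon^{-2})$ evaluations of $\Psi$, independently of dimension. The qualitative limit persists for nonsmooth penalties.
\item {\bf Statistics.} The rejections remove a fraction of order $\sqrt\delta$ of the variance of the noise. No coupling can conceal this loss, and by \eqref{e.low3} it is visible even in the law of a single iterate.
\end{itemize}
We have not obtained a rate for potentials that are only Lipschitz, nor bounds that are uniform in $T$.

\appendix
\section{Proof of Lemma \ref{lem:ito}}\label{app}

The drift $d$ is Lipschitz on bounded sets, so there is a unique local solution. Write it as $y=o+u$, where
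\[
o(t)=w(t)-\int_0^te^{-(t-s)}w(s)\,ds,\qquad\dot u=-u-C\nabla\Psi(o+u),\quad u(0)=0 .
\]
Then $\|o\|_\infty\le2\|w\|_\infty$, and $u$ is continuously differentiable in the norm $|\cdot|_C$. By A3 and the inequality $\|u\|\le\sqrt K|u|_C$,
\[
\frac12\frac d{dt}|u|_C^2=-|u|_C^2-\bra{\nabla\Psi(o+u),u}\le K|u|_C^2+\sqrt K\,\|\nabla\Psi(o)\|\,|u|_C .
\]
Gronwall's inequality and A2 give $\sup_t|u(t)|_C\lesssim(1+\|w\|_\infty)^{m+1}$. This proves global existence and \eqref{e.ito1}.

For a second input $\tilde w$, let $h=u-\tilde u$. Adding and subtracting $\nabla\Psi(o+\tilde u)$, we find in the same way that
\[
\frac12\frac d{dt}|h|_C^2\le K|h|_C^2+\sqrt K\,\|\nabla\Psi(o+\tilde u)-\nabla\Psi(\tilde o+\tilde u)\|\,|h|_C .
\]
By Gronwall's inequality, A2 and the bound on $\tilde u$,
\[
\|h\|_\infty\lesssim(1+\|w\|_\infty+\|\tilde w\|_\infty)^{m(m+1)}\int_0^T\|o(t)-\tilde o(t)\|\,dt .
\]
Since $\|(o-\tilde o)-(w-\tilde w)\|_\infty\le\int_0^T\|w(t)-\tilde w(t)\|\,dt$, the estimate \eqref{e.ito2} follows.\qed

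\end{document}
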